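\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\z}{\operatorname{z}}
\newcommand{\rk}{\operatorname{rk}}
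\def\ge{\geqslant}
\def\le{\leqslant}

\title[Manifolds that dominate locally homogeneous spaces]{Homeomorphism groups of manifolds that dominate locally homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold has a Jordan homeomorphism group if it admits a map of non-zero degree to an aspherical locally homogeneous space, or if its fundamental class survives in the rational homology of an arithmetic or a polycyclic group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed manifold has a vast group of homeomorphisms, and yet its topology puts severe restrictions on the finite subgroups of this group. The following two properties describe such restrictions.

\begin{definition}[{cf. \cite[\S2]{Popov}}]
A group $\Gamma$ is \emph{Jordan} if, for some constant $J$, each of its finite subgroups contains a normal abelian subgroup whose index does not exceed $J$. It \emph{has bounded finite subgroups} if the orders of its finite subgroups admit a common upper bound.
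\end{definition}

\'E.\,Ghys asked whether the diffeomorphism group of every closed smooth manifold is Jordan. B.\,Csik\'os, L.\,Pyber, and E.\,Szab\'o showed in~\cite{CPS14} that this fails for $T^2\times S^2$, and I.\,Mundet i Riera found many more counterexamples in~\cite{Mundet17}. The assertion becomes true, even for homeomorphisms, if one replaces abelian subgroups by nilpotent ones~\cite{CPS22}. The problem that remains is to determine which manifolds have the Jordan property itself; see the survey~\cite{MundetSurvey}. For diffeomorphisms, the property holds in dimension three~\cite{Zimmermann}, for integral homology spheres, and for manifolds with non-zero Euler characteristic~\cite{Mundet19}.

Another source of positive results is the fundamental group. One says that a closed oriented manifold $M$ \emph{dominates} a closed oriented manifold $N$ of the same dimension if there is a map $M\to N$ of non-zero degree. Mundet i Riera proved that the homeomorphism group $\Homeo(M)$ is Jordan if $M$ dominates a torus, see~\cite{Mundet10} and~\cite{MundetDiscrete}. J.\,Daura Serrano extended this in~\cite{DauraNil} to manifolds that dominate a nilmanifold. In~\cite{DauraAspherical} he also proved the Jordan property for \emph{aspherical locally homogeneous spaces}. By this we mean closed manifolds that are finitely covered by $\Gamma\backslash L/K$, where $L$ is a connected Lie group, $K$ is a maximal compact subgroup, and $\Gamma$ is a torsion-free cocompact lattice. This class contains tori, nilmanifolds, solvmanifolds, and locally symmetric spaces of non-compact type. For manifolds that merely dominate such a space the question has, as far as we know, remained open, already when the target is a solvmanifold or a hyperbolic manifold.

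Our main result answers it.

\begin{theorem}\label{theorem:main}
Let $M$ be a closed oriented manifold that dominates an aspherical locally homogeneous space $N$. Then the group $\Homeo(M)$ is Jordan. If $N$ is a locally symmetric space of non-compact type, then $\Homeo(M)$ has bounded finite subgroups.
\end{theorem}

In fact, the target need not be a manifold of the same dimension. Let $M$ be a closed oriented manifold of dimension $n$, and let $\varphi\colon\pi_1(M)\to\Lambda$ be a homomorphism. It is induced by a map $f\colon M\to B\Lambda$ to the classifying space. For a class $\omega\in H^n(\Lambda,\ZZ)$ we put
$$
\deg(\varphi,\omega)=\langle f^*\omega,[M]\rangle\in\ZZ.
$$

\begin{theorem}\label{theorem:general}
Suppose that $\deg(\varphi,\omega)=d\neq 0$, and that one of the following conditions holds:
\begin{enumerate}
\item $\Lambda$ is an arithmetic subgroup of a linear algebraic group over $\QQ$;
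\item $\Lambda$ is virtually polycyclic;
\item $\varphi$ is surjective, and $\Lambda$ is a torsion-free cocompact lattice in a connected Lie group;
\item $\varphi$ is surjective, $\Lambda$ is a linear group of finite cohomological dimension, and $\Out(\Lambda)$ has bounded finite subgroups.
\end{enumerate}
Then there is a constant $J$, depending only on $\varphi$ and $d$, such that every finite subgroup of $\Homeo(M)$ has a normal abelian subgroup $A$ of index at most $J$. In cases \textup{(iii)} and \textup{(iv)} one can choose $A$ to be generated by $r$ elements, where $r$ is the rank of the center of $\Lambda$.
\end{theorem}

In cases (i) and (ii) the homology groups of $\Lambda$ are finitely generated, so a suitable $\omega$ exists whenever $f_*[M]\neq 0$ in $H_n(\Lambda,\QQ)$. For instance, the theorem applies to every rationally essential manifold whose fundamental group is arithmetic or virtually polycyclic. Note also that in case (i) nothing is assumed about the image of $\varphi$.

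The constant $J$ does not depend on the Betti numbers of $M$. This gives an application to complex geometry which needs no K\"ahler assumption. It covers, for example, ramified covers of complex solvmanifolds.

\begin{corollary}\label{corollary:Bim}
Let $X$ be a compact complex manifold that satisfies the assumptions of Theorem~\ref{theorem:main} or Theorem~\ref{theorem:general}. Then the group $\Bim(X)$ of its bimeromorphic automorphisms is Jordan.
\end{corollary}

We do not know whether the assumption on $\Out(\Lambda)$ in case (iv) can be dropped. In particular, we do not settle whether every closed aspherical manifold has a Jordan homeomorphism group. For an arbitrary linear group we prove the following.

\begin{theorem}\label{theorem:stabilizers}
Suppose that $\Lambda$ is linear and $\deg(\varphi,\omega)\neq 0$. Then the finite subgroups of $\Homeo(M)$ that have a fixed point on $M$ have bounded order. If in addition the Euler characteristic of $M$ is non-zero, then $\Homeo(M)$ has bounded finite subgroups.
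\end{theorem}

Let us indicate where the difficulty lies. Actions that are compatible with a given map to an aspherical space have been studied since \cite{SchoenYau}, \cite{DonnellySchultz}, and~\cite{GLO}. However, a general homeomorphism does not even preserve the kernel of $\varphi$. Take
$$
M=N\mathbin{\#}(S^1\times S^{n-1}),\qquad n\ge 3,
$$
with the obvious map to $N$. Sliding a foot of the handle along loops in $N$, one sees that the orbit of $\Ker\varphi$ under $\Homeo(M)$ is infinite. For a nilpotent target one can get around this by using the nilpotent quotients of $\pi_1(M)$, which are canonical. For other targets we show that, although the orbit may be infinite, the orbits of \emph{finite} groups have bounded length. This is done by $p$-adic interpolation on the scheme of representations of $\pi_1(M)$. The interpolation argument goes back to Skolem. For automorphisms of affine schemes it was developed by J.\,Bell~\cite{Bell} and B.\,Poonen~\cite{Poonen}, and the use of congruence subgroups acting on representation schemes is due to H.\,Bass and A.\,Lubotzky~\cite{BassLubotzky}.

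The paper is organized as follows. Section~\ref{section:preliminaries} contains auxiliary statements. In~\S\S\ref{section:representations}--\ref{section:arithmetic} we study the action of finite groups of outer automorphisms on homomorphisms; these sections are purely algebraic. In~\S\ref{section:bundles} we describe the finite groups of homeomorphisms that preserve $\varphi$ up to conjugation. The results stated above are deduced from this in~\S\ref{section:homeomorphisms}.

\smallskip
\textbf{Notation.}
Closed manifolds are topological, connected, and of positive dimension. A group is called linear if it embeds into $\GL_s(\CC)$ for some $s$. We write $\z(\Gamma)$ for the center of a group $\Gamma$, and $\Out(\Gamma)$ for its group of outer automorphisms. The rank of an abelian group $Z$ is $\rk Z=\dim_{\QQ}(Z\otimes\QQ)$. Rings are commutative and unital unless they are rings of matrices.

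\section{Preliminaries}
\label{section:preliminaries}

Here we record the facts about finite groups and $p$-adic numbers that are needed below.

\begin{theorem}[{Minkowski, see \cite{Serre}}]\label{theorem:Minkowski}
The group $\GL_s(\QQ)$ has bounded finite subgroups. Consequently, so does the automorphism group of any finitely generated abelian group.
\end{theorem}

\begin{lemma}\label{lemma:finite-group}
Let $d$ be a positive integer. Let $G$ be a finite group, and let $T\subset G$ be a normal subgroup whose order divides $d$. Suppose that $G/T$ is abelian and is generated by $r$ elements. Then $G$ has an abelian subgroup of index at most $d!\,d^{2r+1}$ that is generated by $r$ elements.
\end{lemma}

\begin{proof}
The centralizer $G_1$ of $T$ has index at most $d!$ in $G$. The subgroup $T_1=T\cap G_1$ is central in $G_1$. The quotient $G_1/T_1$ embeds into $G/T$, so it is abelian and is generated by the images of some elements $g_1,\ldots,g_r$. Hence the map
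$$
G_1\longrightarrow T_1^{\,r},\qquad g\longmapsto \big([g,g_1],\ldots,[g,g_r]\big)
$$
is a homomorphism with kernel $A_1=\z(G_1)$. Thus $[G_1:A_1]\le d^r$.

Let $A\subset A_1$ be the subgroup of $d$-th powers. It is a quotient of $A_1/T_1$, and the latter group is generated by $r$ elements. Therefore $A$ is generated by $r$ elements, and $[A_1:A]\le |T_1|\,d^r\le d^{r+1}$.
\end{proof}

\begin{theorem}[{Cassels, see \cite[Chapter~5]{Cassels}}]\label{theorem:Cassels}
A finitely generated subring of $\CC$ embeds into the ring $\ZZ_p$ of $p$-adic integers for infinitely many primes $p$.
\end{theorem}

\begin{theorem}[{Strassmann, see \cite[Chapter~4]{Cassels}}]\label{theorem:Strassmann}
A non-zero power series over $\QQ_p$ whose coefficients tend to zero has only finitely many zeros in $\ZZ_p$.
\end{theorem}

\section{Linear representations}
\label{section:representations}

The following lemma is a form of the interpolation argument of \cite{Bell} and~\cite{Poonen}. We give the proof because we need a single subgroup of finite index that serves for all automorphisms.

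\begin{lemma}\label{lemma:interpolation}
Let $R$ be a finitely generated ring, and let $\xi\colon R\to\CC$ be a ring homomorphism. Then there is a subgroup $\Theta\subset\Aut(R)$ of finite index with the following property. If $\alpha\in\Theta$, $a\in R$, and
$$
\xi(\alpha^m(a))=\xi(a)
$$
for infinitely many positive integers $m$, then $\xi(\alpha(a))=\xi(a)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:Cassels} we may regard $\xi$ as a homomorphism to $\ZZ_p$ for an odd prime $p$. Put $\mm=\xi^{-1}(p\ZZ_p)$. Then $R/\mm\cong\FF_p$, and the ring $R/\mm^2$ is finite, because $R$ is Noetherian. There are only finitely many homomorphisms $R\to\FF_p$. So the group $\Theta$ of automorphisms that preserve $\mm$ and act trivially on $R/\mm^2$ has finite index in $\Aut(R)$.

Let $\alpha\in\Theta$. It acts trivially on $\mm^j/\mm^{j+1}$ for every $j\ge 0$. In other words, the additive operator $D=\alpha-\mathrm{Id}$ maps $\mm^j$ to $\mm^{j+1}$. Hence
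$$
c_j=\xi(D^j(a))\in p^j\ZZ_p.
$$
The $p$-adic valuation of $j!$ is at most $j/(p-1)\le j/2$, so the numbers $c_j/j!$ tend to zero in $\QQ_p$. Therefore
$$
\Phi(t)=\sum_{j\ge 0}\frac{c_j}{j!}\,t(t-1)\cdots(t-j+1)
$$
is a power series in $t$ whose coefficients tend to zero. Expanding $\alpha^m=(\mathrm{Id}+D)^m$, we get $\Phi(m)=\xi(\alpha^m(a))$ for all integers $m\ge 0$. By assumption, the series $\Phi(t)-\xi(a)$ has infinitely many zeros in $\ZZ_p$. It vanishes identically by Theorem~\ref{theorem:Strassmann}, and it remains to put $t=1$.
\end{proof}

Let $\pi$ be a finitely generated group. The functor that sends a ring $S$ to the set $\Hom(\pi,\GL_s(S))$ is represented by a finitely generated ring $R$. Explicitly, $R$ is generated by the entries of the matrices assigned to the generators of $\pi$ and to their inverses, subject to the relations of $\pi$. We will view the elements of $R$ as functions on the affine algebraic set $\Hom(\pi,\GL_s(\CC))$, and call them \emph{integral functions}.

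\begin{corollary}\label{corollary:Theta}
For every representation $\rho\colon\pi\to\GL_s(\CC)$ there is a subgroup $\Theta_\rho\subset\Aut(\pi)$ of finite index with the following property. If $\alpha\in\Theta_\rho$, and $F$ is an integral function such that $F(\rho\circ\alpha^m)=F(\rho)$ for infinitely many positive integers $m$, then $F(\rho\circ\alpha)=F(\rho)$.
\end{corollary}

\begin{proof}
Let $\xi\colon R\to\CC$ be the homomorphism that corresponds to $\rho$. There is a homomorphism $\Aut(\pi)\to\Aut(R)$, $\alpha\mapsto\alpha_R$, such that $\xi\circ\alpha_R$ corresponds to $\rho\circ\alpha$. Take for $\Theta_\rho$ the preimage of the subgroup provided by Lemma~\ref{lemma:interpolation}.
\end{proof}

We denote by $\bar{\Theta}_\rho$ the image of $\Theta_\rho$ in $\Out(\pi)$. It is a subgroup of finite index. Each of its elements of finite order is represented by an automorphism $\alpha\in\Theta_\rho$ such that $\alpha^k$ is inner for some $k>0$.

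\begin{lemma}\label{lemma:kernel}
The following assertions hold.
\begin{enumerate}
\item If $\alpha\in\Theta_\rho$ has finite order, then $\rho\circ\alpha=\rho$.
\item Every element of finite order in $\bar{\Theta}_\rho$ preserves $\Ker\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in\pi$, the entries of the matrix $\sigma(\gamma)$ are integral functions of the representation $\sigma$. If $\alpha^k=1$, then $\rho(\alpha^m(\gamma))=\rho(\gamma)$ for all $m$ divisible by $k$. So assertion (i) follows from Corollary~\ref{corollary:Theta}.

Now suppose that $\alpha\in\Theta_\rho$ and that $\alpha^k$ is inner. Put $K=\Ker\rho$. For $\gamma\in K$ one has $\rho(\alpha^m(\gamma))=1=\rho(\gamma)$ for all $m$ divisible by $k$. Hence $\rho(\alpha(\gamma))=1$, that is, $\alpha(K)\subset K$. Since $\alpha^k(K)=K$, this inclusion is an equality, which gives assertion (ii).
\end{proof}

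Note that $\rho$ was not assumed to be semisimple. This is important for solvable groups.

\section{Surjective homomorphisms}
\label{section:surjective}

Let $\pi$ be a finitely generated group. For any group $\Lambda$, the group $\Out(\pi)$ acts on the set of $\Lambda$-conjugacy classes of homomorphisms $\pi\to\Lambda$.

\begin{definition}\label{definition:orbits}
A homomorphism $\varphi\colon\pi\to\Lambda$ \emph{has bounded finite orbits} if there is a constant $\nu=\nu(\varphi)$ such that, for every finite subgroup $G\subset\Out(\pi)$, the $G$-orbit of the conjugacy class of $\varphi$ has at most $\nu$ elements.
\end{definition}

A lattice in a Lie group need not be linear. For this reason we allow central extensions in the next lemma.

\begin{lemma}\label{lemma:surjective}
Let $\Lambda$ be a group such that $\Out(\Lambda)$ has bounded finite subgroups. Suppose that either $\Lambda$ is linear, or there is a central subgroup $C\subset\Lambda$ such that $\Lambda/C$ is linear and finitely presented. Then every surjective homomorphism $\varphi\colon\pi\to\Lambda$ has bounded finite orbits.
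\end{lemma}

\begin{proof}
Let $G\subset\Out(\pi)$ be a finite subgroup, and put $K=\Ker\varphi$. We claim that the stabilizer of $K$ in $G$ has index bounded in terms of $\varphi$. If $\Lambda$ is linear, this is Lemma~\ref{lemma:kernel}(ii).

In the other case put $K'=\varphi^{-1}(C)$. By Lemma~\ref{lemma:kernel}(ii), a subgroup $G'\subset G$ of bounded index preserves $K'$. Since $\pi$ is finitely generated and $\pi/K'$ is finitely presented, $K'$ is the normal closure of a finite set. Thus
$$
B=K'/[\pi,K']
$$
is a finitely generated abelian group. Inner automorphisms of $\pi$ act trivially on $B$, so $G'$ acts on $B$. The kernel of this action has bounded index by Theorem~\ref{theorem:Minkowski}. As $C$ is central, one has $[\pi,K']\subset K\subset K'$. Hence this kernel preserves $K$, and the claim follows.

The stabilizer of $K$ in $G$ maps to $\Out(\pi/K)=\Out(\Lambda)$, and its image there has bounded order. The kernel of this map fixes the conjugacy class of $\varphi$.
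\end{proof}

We will apply this with the help of two known results.

\begin{theorem}\label{theorem:Out}
The following assertions hold.
\begin{enumerate}
\item \textup{(Auslander and Swan, see \cite[Chapter~5]{Segal}; Wehrfritz \cite{Wehrfritz}.)} If $\Lambda$ is virtually polycyclic, then both $\Lambda$ and $\Out(\Lambda)$ embed into $\GL_s(\ZZ)$ for some $s$.
\item \textup{(Daura Serrano \cite{DauraAspherical}.)} If $\Lambda$ is a torsion-free cocompact lattice in a connected Lie group, then $\Out(\Lambda)$ has bounded finite subgroups.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary:lattices}
Let $\Lambda$ be either a virtually polycyclic group, or a torsion-free cocompact lattice in a connected Lie group $L$. Then every surjective homomorphism $\pi\to\Lambda$ has bounded finite orbits.
\end{corollary}

\begin{proof}
By Theorems~\ref{theorem:Out} and~\ref{theorem:Minkowski}, the group $\Out(\Lambda)$ has bounded finite subgroups. In the first case $\Lambda$ is linear, and Lemma~\ref{lemma:surjective} applies.

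In the second case put $C=\Lambda\cap\z(L)$. The adjoint representation shows that $\Lambda/C$ is linear. The group $\Lambda$ is finitely presented, being the fundamental group of a closed manifold. The group $C$ is finitely generated, being a quotient of the fundamental group of the connected Lie group $L/C$. So $\Lambda/C$ is finitely presented, and Lemma~\ref{lemma:surjective} applies again.
\end{proof}

\section{Arithmetic groups}
\label{section:arithmetic}

Let $H\subset\GL_s$ be an algebraic group over $\QQ$. Recall that a subgroup of $H(\QQ)$ is \emph{arithmetic} if it is commensurable with $H(\QQ)\cap\GL_s(\ZZ)$. This notion does not depend on the embedding of $H$.

\begin{theorem}[{Borel, see \cite[Theorem~4.1]{PlatonovRapinchuk}}]\label{theorem:Borel}
A surjective homomorphism of linear algebraic groups over $\QQ$ maps arithmetic subgroups to arithmetic subgroups.
\end{theorem}

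For an arithmetic target, Zariski density can replace surjectivity. No information on the outer automorphisms of the image is required.

\begin{lemma}\label{lemma:arithmetic}
Suppose that $H$ is connected, and let $\Lambda\subset H(\QQ)\cap\GL_s(\ZZ)$ be a subgroup of finite index. Let $\pi$ be a finitely generated group, and let $\varphi\colon\pi\to\Lambda$ be a homomorphism whose image is Zariski dense in $H$. Then $\varphi$ has bounded finite orbits, and the centralizer of $\varphi(\pi)$ in $\Lambda$ equals $\z(\Lambda)$.
\end{lemma}

\begin{proof}
An element that centralizes $\varphi(\pi)$ centralizes $H$, which gives the second assertion. Let us prove the first one.

Let $\mathcal{O}$ be the $\ZZ$-span of $\varphi(\pi)$ in the ring of $s\times s$ matrices, and put $V=\mathcal{O}\otimes\QQ$. By density, the algebra $V\otimes\CC$ contains $H(\CC)$. So conjugation defines a homomorphism $\iota\colon H\to\GL(V)$ over $\QQ$. Denote its image by $H'$, and put
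$$
\Delta=H'(\CC)\cap\GL(\mathcal{O}),\qquad \Delta_0=\Delta\cap\iota(\Lambda).
$$
Then $\Delta$ is an arithmetic subgroup of $H'$. By Theorem~\ref{theorem:Borel} the index $[\Delta:\Delta_0]$ is finite.

Regard $\varphi$ as a representation of $\pi$. Let $\alpha\in\Theta_\varphi$ be an automorphism such that $\alpha^k$ is inner. We claim that
\begin{equation}\label{eq:delta}
\varphi\circ\alpha=\delta\circ\varphi\quad\text{for some $\delta\in\Delta$.}
\end{equation}
Let $W^\circ\subset\Hom(\pi,\GL_s(\CC))$ be the orbit of $\varphi$ under conjugation by $H(\CC)$, and let $W$ be its Zariski closure. Since $H$ and $\varphi$ are defined over $\QQ$, the set $W$ is cut out by integral functions. For all $m$ divisible by $k$ one has $\varphi\circ\alpha^m\in W^\circ$. Hence $\varphi\circ\alpha\in W$ by Corollary~\ref{corollary:Theta}.

The representations $\varphi$ and $\varphi\circ\alpha$ have the same image, and thus the same stabilizer in $H(\CC)$. So their orbits have the same dimension. All orbits in $W\setminus W^\circ$ have smaller dimension, and therefore $\varphi\circ\alpha=\iota(h)\circ\varphi$ for some $h\in H(\CC)$. The operator $\iota(h)$ maps $\varphi(\pi)$ onto itself. Hence it maps $\mathcal{O}$ onto itself, that is, $\iota(h)\in\Delta$. This proves~\eqref{eq:delta}.

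The $\Lambda$-conjugacy class of $\delta\circ\varphi$ depends only on the coset $\Delta_0\delta$. Thus, for a finite subgroup $G\subset\Out(\pi)$, the orbit of the class of $\varphi$ under $G\cap\bar{\Theta}_\varphi$ has at most $[\Delta:\Delta_0]$ elements. So one can take
$$
\nu(\varphi)=[\Out(\pi):\bar{\Theta}_\varphi]\cdot[\Delta:\Delta_0]
$$
in Definition~\ref{definition:orbits}.
\end{proof}

\section{Principal bundles}
\label{section:bundles}

Throughout this section $M$ is a closed oriented manifold of dimension $n$ with fundamental group $\pi$, the group $\Lambda$ is torsion-free, and $\varphi\colon\pi\to\Lambda$ is a homomorphism such that $\deg(\varphi,\omega)=d\neq 0$ for some $\omega\in H^n(\Lambda,\ZZ)$.

Let $P\to M$ be the principal $\Lambda$-bundle with monodromy $\varphi$. This is a covering space, possibly disconnected, on which $\Lambda$ acts on the right. By an \emph{automorphism} of $P$ we mean a homeomorphism that commutes with $\Lambda$; it covers a homeomorphism of $M$. A homeomorphism of $M$ arises in this way if and only if it fixes the conjugacy class of $\varphi$. The automorphisms that cover the identity form a group isomorphic to the centralizer of $\varphi(\pi)$ in $\Lambda$.

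The idea of the next lemma is classical, cf. \cite{SchoenYau}, \cite{DonnellySchultz}, \cite{GLO}, and~\cite{MundetDiscrete}. We include a proof that works for arbitrary continuous actions.

\begin{lemma}\label{lemma:degree}
The order of a finite group $T$ of automorphisms of $P$ divides $d$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is torsion-free, $T$ acts faithfully on $M$. Suppose that $t\in T$ fixes a point $x\in M$, and let $u$ be a point of the fiber $P_x$. Then $t(u)=u\lambda$ for some $\lambda\in\Lambda$, and $t^k(u)=u\lambda^k$ for all $k$. Hence $\lambda=1$. In other words, the stabilizer $T_x$ acts trivially on $P_x$.

Choose a connected $T_x$-invariant open neighborhood $U_x$ of $x$ over which $P$ is trivial, and which is disjoint from $t(U_x)$ for $t\notin T_x$. Then $T_x$ acts on $P|_{U_x}\cong U_x\times\Lambda$ through the first factor. It follows that $P/T\to M/T$ is a principal $\Lambda$-bundle, and that $P$ is its pull-back under the quotient map $q\colon M\to M/T$. The space $M/T$ is compact and metrizable, so this bundle is induced by a map $h\colon M/T\to B\Lambda$. For the \v{C}ech cohomology class $c=h^*\omega$ we get
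$$
d=\langle q^*c,[M]\rangle.
$$
The class $q^*c$ is $T$-invariant and $d\neq 0$. Thus $T$ preserves the orientation of $M$.

Let $U\subset M$ be the open set where $T$ acts freely, and put $S=M\setminus U$. By Newman's theorem (see~\cite{Dress}), a non-trivial homeomorphism of finite order of a connected manifold has a nowhere dense fixed set. So $S$ is nowhere dense, and its covering dimension is at most $n-1$. The same bound holds for $S/T$. Indeed, the set of points with a given stabilizer is locally closed, and $q$ is locally injective on it. Hence $S/T$ is a countable union of compact sets that are homeomorphic to subsets of $S$, and the sum theorem for dimension applies. See~\cite{HurewiczWallman} for these facts of dimension theory.

We conclude that $\check{H}^n(S/T,\ZZ)=0$. Therefore $c$ is the image of a class $c_0\in H^n_c(U/T,\ZZ)$ with compact support. The map $U\to U/T$ is an orientation preserving covering of degree $|T|$ of oriented, possibly disconnected, manifolds. This gives
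$$
d=\langle q^*c_0,[U]\rangle=|T|\cdot\langle c_0,[U/T]\rangle,
$$
and the last factor is an integer.
\end{proof}

\begin{lemma}\label{lemma:structure}
Suppose that the centralizer of $\varphi(\pi)$ in $\Lambda$ equals $Z=\z(\Lambda)$, and that $r=\rk Z$ is finite. Let $G\subset\Homeo(M)$ be a finite subgroup that fixes the conjugacy class of $\varphi$. Then $G$ has a normal subgroup $T$ of order dividing $d$ such that $G/T$ is abelian and is generated by $r$ elements.
\end{lemma}

\begin{proof}
Let $\hat{G}$ be the group of automorphisms of $P$ that cover elements of $G$. There is an exact sequence
$$
1\longrightarrow Z\longrightarrow\hat{G}\longrightarrow G\longrightarrow 1,
$$
where $z\in Z$ acts on $P$ by $u\mapsto uz$. Automorphisms of $P$ commute with $\Lambda$, so $Z$ is central in $\hat{G}$. Put $m=|G|$. The transfer to a central subgroup of index $m$ is the map $g\mapsto g^m$, so this map is a homomorphism $\hat{G}\to Z$. Dividing it by $m$, we obtain a homomorphism
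$$
\tau\colon\hat{G}\longrightarrow Z\otimes\QQ\cong\QQ^r
$$
whose restriction to the torsion-free group $Z$ is the natural embedding.

The group $T=\Ker\tau$ meets $Z$ trivially. Hence it is finite and maps isomorphically onto a normal subgroup of $G$. Its order divides $d$ by Lemma~\ref{lemma:degree}. Finally, the finite group $G/T\cong\tau(\hat{G})/Z$ is a quotient of a finitely generated subgroup of $\QQ^r$. So it is abelian and is generated by $r$ elements.
\end{proof}

\begin{corollary}\label{corollary:criterion}
Suppose that $\varphi$ has bounded finite orbits, that the centralizer of $\varphi(\pi)$ in $\Lambda$ equals $\z(\Lambda)$, and that $r=\rk\z(\Lambda)$ is finite. Then every finite subgroup $G\subset\Homeo(M)$ has a normal abelian subgroup that is generated by $r$ elements and whose index is bounded in terms of $\varphi$ and $d$.
\end{corollary}

\begin{proof}
Changing the sign of $\omega$, we may assume that $d>0$. The stabilizer in $G$ of the conjugacy class of $\varphi$ has index at most $\nu(\varphi)$. By Lemmas~\ref{lemma:structure} and~\ref{lemma:finite-group}, it contains an abelian subgroup $A$ generated by $r$ elements such that
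$$
[G:A]\le \nu(\varphi)\,d!\,d^{2r+1}.
$$
The intersection of the conjugates of $A$ is normal in $G$, has index at most $[G:A]!$, and is again generated by $r$ elements.
\end{proof}

\section{Homeomorphism groups}
\label{section:homeomorphisms}

In this section we prove the results announced in the introduction. As before, we put $\pi=\pi_1(M)$; this group is finitely generated.

\begin{remark}\label{remark:cover}
Every subgroup of finite index in $\pi$ contains a characteristic subgroup $\pi'$ of finite index. Let $M'\to M$ be the corresponding covering. For a finite subgroup $G\subset\Homeo(M)$, the lifts of its elements form a finite subgroup $G'\subset\Homeo(M')$ that surjects onto $G$. If $G$ fixes a point $x$, then the stabilizer in $G'$ of a point over $x$ surjects onto $G$ as well. Furthermore, if $\Lambda'\subset\Lambda$ is a subgroup containing $\varphi(\pi')$, then for the restricted homomorphism $\varphi'\colon\pi'\to\Lambda'$ one has
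$$
\deg(\varphi',\omega|_{\Lambda'})=[\pi:\pi']\cdot\deg(\varphi,\omega).
$$
So, in order to prove the Jordan property, or to bound the orders of finite subgroups or of point stabilizers, we may replace $(M,\varphi,\Lambda)$ by $(M',\varphi',\Lambda')$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
We reduce each of the four cases to Corollary~\ref{corollary:criterion}. All the choices made below depend only on $\varphi$.

In case (i), embed the ambient algebraic group into $\GL_s$ over $\QQ$. Let $H$ be the identity component of the Zariski closure of $\varphi(\pi)$; it is defined over $\QQ$. Let $\Lambda'$ consist of the matrices in $\Lambda\cap H(\QQ)\cap\GL_s(\ZZ)$ that are congruent to the identity modulo $3$. This is a torsion-free arithmetic subgroup of $H$, and $\varphi^{-1}(\Lambda')$ has finite index in $\pi$. Since $H$ is connected, the image of any subgroup of finite index in $\varphi^{-1}(\Lambda')$ is Zariski dense in $H$. By Remark~\ref{remark:cover}, we may therefore assume that $\Lambda$ is torsion-free and that Lemma~\ref{lemma:arithmetic} applies.

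In case (ii), the group $\Lambda$ is virtually torsion-free, and all its subgroups are virtually polycyclic. By Remark~\ref{remark:cover}, we may assume that $\Lambda$ is torsion-free and $\varphi$ is surjective. Then $\varphi$ has bounded finite orbits by Corollary~\ref{corollary:lattices}. The same corollary applies in case (iii), and Lemma~\ref{lemma:surjective} applies in case (iv). In these three cases the centralizer of $\varphi(\pi)$ equals $\z(\Lambda)$, because $\varphi$ is surjective.

After these reductions, $\Lambda$ has finite cohomological dimension. Indeed, in case (iv) this is assumed, and in the other cases $\Lambda$ is a torsion-free discrete subgroup of a Lie group with finitely many components; for case (ii) see Theorem~\ref{theorem:Out}(i). Thus $\Lambda$ is torsion-free, and its center has finite rank. It remains to apply Corollary~\ref{corollary:criterion}. In cases (iii) and (iv) the group $\Lambda$ was not changed, which gives the assertion on the number of generators.
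\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $f\colon M\to N$ be a map of degree $d\neq 0$, and let $\varphi\colon\pi\to\pi_1(N)$ be the induced homomorphism. Since $N$ is aspherical, its orientation class is an element $\omega\in H^n(\pi_1(N),\ZZ)$, and $\deg(\varphi,\omega)=d$. The image of $\varphi$ has finite index, for otherwise $f$ would lift to a non-compact covering of $N$ and would have degree zero.

By definition, $\pi_1(N)$ has a subgroup $\Gamma$ of finite index that is a torsion-free cocompact lattice in a connected Lie group $L$. Choose a characteristic subgroup $\pi'\subset\pi$ of finite index such that $\Lambda'=\varphi(\pi')$ lies in $\Gamma$. Then $\Lambda'$ is also a torsion-free cocompact lattice in $L$. The Jordan property now follows from Theorem~\ref{theorem:general}(iii) and Remark~\ref{remark:cover}, with a constant that depends only on $\varphi$ and $d$.

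If $N$ is locally symmetric of non-compact type, one can take $L$ to be semisimple, with trivial center and without compact factors. Then $\z(\Lambda')$ is trivial by Borel's density theorem. So the abelian subgroup provided by Theorem~\ref{theorem:general} is trivial, and the orders of finite subgroups are bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Bim}]
Let $G\subset\Bim(X)$ be a finite subgroup. Let $Y_0$ be the closure of the image of the meromorphic map
$$
X\dashrightarrow\prod_{g\in G}X,\qquad x\longmapsto (g(x))_{g\in G}.
$$
This is an irreducible compact complex space on which $G$ acts faithfully by permuting the factors. Let $Y\to Y_0$ be the canonical resolution of singularities~\cite{BierstoneMilman}. The action of $G$ lifts to $Y$, and the projection to one of the factors gives a bimeromorphic morphism $Y\to X$ of compact complex manifolds. Such a morphism has degree one and induces an isomorphism of fundamental groups. Thus $Y$ satisfies the same assumptions as $X$, with the same $\varphi$ and $d$. Since $G\subset\Homeo(Y)$, it has a normal abelian subgroup whose index is bounded independently of $G$.
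\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:stabilizers}]
By Selberg's lemma, the finitely generated linear group $\varphi(\pi)$ is virtually torsion-free. So Remark~\ref{remark:cover} allows us to assume that $\Lambda$ is torsion-free. We regard $\varphi$ as a linear representation.

Let $G\subset\Homeo(M)$ be a finite subgroup that fixes a point $x$. Identify $\pi$ with $\pi_1(M,x)$ by means of a path. We get a homomorphism $G\to\Aut(\pi)$; let $T\subset G$ be the preimage of $\Theta_\varphi$. By Lemma~\ref{lemma:kernel}(i), one has $\varphi\circ t_*=\varphi$ for all $t\in T$. Hence every $t\in T$ lifts to a unique automorphism of the bundle $P$ that is the identity on $P_x$. These lifts form a group isomorphic to $T$. By Lemma~\ref{lemma:degree} we obtain
$$
|G|\le[\Aut(\pi):\Theta_\varphi]\cdot|\deg(\varphi,\omega)|.
$$
This proves the first assertion.

Now suppose that the Euler characteristic of $M$ is non-zero, and let $G\subset\Homeo(M)$ be any finite subgroup. By Theorem~\ref{theorem:Minkowski} we may assume that $G$ acts trivially on $H^*(M,\QQ)$. Then every element of $G$ has a fixed point by the Lefschetz theorem. So the orders of the elements of $G$ are bounded, and only finitely many primes $p$ can divide $|G|$. For each $p$, the ranks of elementary abelian $p$-groups that act faithfully on $M$ are bounded by the theorem of Mann and Su~\cite{MannSu}. Thus the abelian subgroups of $G$ have bounded order. A maximal normal abelian subgroup $A$ of a finite $p$-group coincides with its centralizer, so the order of that $p$-group is at most $|A|\cdot|\Aut(A)|$. Therefore the Sylow subgroups of $G$ have bounded order, and so does $G$.
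\end{proof}

\begin{remark}
In Theorem~\ref{theorem:general} it is not enough to assume that $f_*[M]$ is non-zero in integral homology. For $M=T^2\times\mathbb{RP}^3$, the fundamental class maps to an element of order $2$ in the homology of the polycyclic group $\pi_1(M)\cong\ZZ^2\times\ZZ/2\ZZ$. On the other hand, $\mathrm{SO}(3)$ acts faithfully on $\mathbb{RP}^3$, and so the diffeomorphism group of $M$ is not Jordan by~\cite{Mundet17}.
\end{remark}

\end{document}
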